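\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cited}{Theorem}
\renewcommand{\thecited}{\Alph{cited}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\Hol}{\mathcal H}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of Boyer's limit theorems on the torus]
{A short proof of the central limit theorem and the law of the iterated
logarithm for linear random walks on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boyer deduced from the equidistribution theorem of Bourgain, Furman,
Lindenstrauss and Mozes a central limit theorem and a law of the iterated
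logarithm for linear random walks on the torus started at weakly Diophantine
points. We give a much shorter deduction. At time $k$ we truncate the Poisson
series after $O(\log k)$ terms. One telescoping identity, used twice, then
gives both a martingale approximation and the convergence of its variance.
No drift function and no Diophantine control along the trajectory are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, let $\nu$ be the Lebesgue probability measure on
$\T^d=\R^d/\Z^d$, and let $\dist$ be the distance induced by a norm on $\R^d$.
Throughout, $\rho$ is a probability measure on $\mathrm{SL}_d(\Z)$ such that
\begin{itemize}
\item $\int\|\omega\|^\varepsilon\,d\rho(\omega)<\infty$ for some
$\varepsilon>0$;
\item the group generated by the support of $\rho$ is strongly irreducible
(it preserves no finite union of nonzero proper subspaces of $\R^d$) and
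proximal (it contains a matrix with a simple dominant eigenvalue).
\end{itemize}
The walk started at $x$ is $X_0=x$, $X_{n+1}=\omega_{n+1}X_n$, where the
$\omega_n$ are independent with law $\rho$. We write $\PP_x$ and $\E_x$ for
its law and expectation. Its Markov operator
$P\phi(y)=\int\phi(\omega y)\,d\rho(\omega)$ preserves $\nu$ and is a
contraction of each $L^p(\nu)$.

For $B,\beta>0$, call $x\in\T^d$ \emph{$(B,\beta)$-Diophantine} if
$x\notin\Q^d/\Z^d$ and the inequality $\dist(x,p/q)\le e^{-Bq^\beta}$ has only
finitely many solutions $p/q\in\Q^d/\Z^d$. Almost every $x$ has this property,
by the Borel--Cantelli lemma, since $\sum_q q^de^{-dBq^\beta}<\infty$.

If $f:\T^d\to\R$ is H\"older continuous, Poisson's equation $f-\nu(f)=g-Pg$
has a solution $g\in L^2(\nu)$, unique up to an additive constant (this is
reproved below). Put
\[
\sigma^2=\nu(g^2)-\nu\big((Pg)^2\big),\qquad
S_n=\sum_{k=0}^{n-1}\big(f(X_k)-\nu(f)\big).
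\]

\begin{theorem}\label{main}
For every $\gamma\in(0,1]$ there is $\beta_0=\beta_0(\rho,\gamma)>0$ with the
following property. Let $B>0$ and $0<\beta<\beta_0$, let $x$ be
$(B,\beta)$-Diophantine, and let $f$ be $\gamma$-H\"older. Then, under $\PP_x$:
\begin{enumerate}
\item[(i)] $S_n/\sqrt n$ converges in law to $\mathcal N(0,\sigma^2)$, which
is the Dirac mass at $0$ if $\sigma^2=0$;
\item[(ii)] if $\sigma^2>0$, then almost surely
\[
\limsup_{n\to\infty}\frac{S_n}{\sqrt{2\sigma^2n\log\log n}}=1,\qquad
\liminf_{n\to\infty}\frac{S_n}{\sqrt{2\sigma^2n\log\log n}}=-1;
\]
\item[(iii)] if $\sigma^2=0$, then $\sup_n\E_xS_n^2<\infty$.
\end{enumerate}
\end{theorem}

\subsection*{Previous results}
For $\nu$-almost every starting point, the central limit theorem follows from
the spectral gap of $P$ on $L^2(\nu)$ \cite{FS,Gu} and general results on
Markov chains \cite{GL,DL}. Bourgain, Furman, Lindenstrauss and Mozes
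\cite{BFLM} proved that the law of $X_n$ tends to $\nu$ for every irrational
$x$, at a rate governed by the Diophantine properties of $x$.

Theorem~\ref{main} is the main theorem of Boyer \cite{B16}, with the centering
of the sums written out, except that (iii) is stated there only for
$\nu$-almost every $x$. Boyer treats functional versions of the central limit
theorem in \cite{B19}. I know of no proof of Theorem~\ref{main} other than
Boyer's; the comparison below is with the text of \cite{B16}.

The obstacle is that $P^nf$ does not converge uniformly to $\nu(f)$, because
rational points have finite orbits. Poisson's equation therefore has no
continuous solution in general. Boyer works with an unbounded solution. To
control it, he builds a drift function with a pole at every rational point,
using a negative moment estimate for random matrix products, and proves limit
theorems for martingales dominated by drift functions. Convergence of the
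variance then requires a fourth moment estimate, the spectral gap and the law
of large numbers for the walk. The case $\sigma^2=0$ uses a separate
description of the functions with $\|Pg\|_2=\|g\|_2$.

\subsection*{What is new}
The contribution of this note is a proof that needs none of those steps. It
quotes only the equidistribution theorem of \cite{BFLM} and classical
martingale limit theorems, which are also inputs of \cite{B16}. It gives (iii)
at every Diophantine point as well.

The main observation is this. When $\nu(f)=0$, the function $|P^mf|$ need not
be uniformly small, but it is itself a H\"older test function, with
exponentially small integral and at most exponentially large norm. So
polynomial equidistribution \emph{from the single point $x$} makes
$\E_x|P^mf(X_k)|$ summable in $k$, for $m$ a suitable multiple of $\log k$.
We may thus cut the Poisson series $\sum_iP^if$ at that length and work with
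bounded H\"older functions. The conditional variances of the resulting
martingale are again H\"older functions, and the same argument applies to them.

The martingale method is due to Gordin \cite{Go,GL}. Approximate solutions of
Poisson's equation (e.g.\ \cite{MW}), approximations that change along
geometric blocks of times (e.g.\ \cite{BLW}), and the use of equidistribution
rates to prove limit theorems for singular initial laws (e.g.\ \cite{Do,BG})
are established ideas, although no result of these papers is used here.

\section{Notation and the two quoted results}

If $x$ is $(B,\beta)$-Diophantine, there is $c>0$ such that
\begin{equation}\label{dioph}
\dist(x,p/q)\ge c\,e^{-Bq^\beta}\qquad\text{for all }p\in\Z^d,\ q\ge1.
\end{equation}
This is all we use about $x$. Changing the norm on $\R^d$ only changes $c$, so
we take the Euclidean norm $|\cdot|$. Decreasing $\gamma$ enlarges the class
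of functions $f$, so we assume $\gamma\le\varepsilon$.

Let $\Hol$ be the space of real $\gamma$-H\"older functions on $\T^d$, with
the norm
\[
\|\phi\|=\|\phi\|_\infty+\sup_{y\ne z}
\frac{|\phi(y)-\phi(z)|}{\dist(y,z)^\gamma}.
\]
Put $K=\max\big(2,\int\|\omega\|^\gamma d\rho(\omega)\big)<\infty$, where
$\|\omega\|$ is the operator norm. For $\phi,\psi\in\Hol$,
\begin{equation}\label{norms}
\|\phi\psi\|\le\|\phi\|\,\|\psi\|,\qquad
\big\|\,|\phi|\,\big\|\le\|\phi\|,\qquad
\|P\phi\|\le K\|\phi\|,
\end{equation}
the last because $\dist(\omega y,\omega z)\le\|\omega\|\dist(y,z)$. The norm
of $L^2(\nu)$ is written $\|\cdot\|_2$. Constants implied by $\ll$ and
$O(\cdot)$ depend only on the fixed data $\rho,\gamma,f,x,B,\beta$, except in
almost sure statements, where they may be random.

\begin{cited}[{\cite[Theorem A]{BFLM}}]\label{BFLM}
There are $\lambda,C_0>0$, depending only on $\rho$, with the following
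property. Let $y\in\T^d$, $\xi\in\Z^d\setminus\{0\}$ and $t>0$, and let
$\mu=\rho^{*n}*\delta_y$ be the law of $X_n$ under $\PP_y$. If
$|\widehat\mu(\xi)|>2t$ and $n>C_0\log(2|\xi|/t)$, then
$\dist(y,p/q)\le e^{-\lambda n}$ for some $p\in\Z^d$ and some integer
$1\le q\le(2|\xi|/t)^{C_0}$.
\end{cited}

\begin{cited}[classical martingale limit theorems]\label{mart}
Let $(D_k)_{k\ge1}$ be martingale differences for a filtration $(\F_k)$, with
$|D_k|\le C\log^r(k+1)$ for some constants $C,r$. Put $M_n=\sum_{k=1}^nD_k$
and $V_n=\sum_{k=1}^n\E[D_k^2\mid\F_{k-1}]$.
\begin{enumerate}
\item[(a)] $M_n/n\to0$ almost surely.
\item[(b)] If $V_n/n$ tends almost surely to a constant $\sigma^2\ge0$, then
$M_n/\sqrt n\to\mathcal N(0,\sigma^2)$ in law.
\item[(c)] If moreover $\sigma^2>0$, then
$\limsup_n(\pm M_n)/\sqrt{2\sigma^2n\log\log n}=1$ almost surely, for both
signs.
\end{enumerate}
\end{cited}

Part (a) is the strong law \cite[Theorem 2.18]{HH}, as
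$\sum_k\E D_k^2/k^2<\infty$. Part (b) is the martingale central limit theorem
\cite{Br}, \cite[Corollary 3.1]{HH}; the Lindeberg condition is trivial, as
$\max_{k\le n}\|D_k\|_\infty=o(\sqrt n)$. Part (c) is Stout's theorem
\cite{St}, which applies because $V_n\to\infty$ and
$\|D_n\|_\infty=o\big(\sqrt{V_n/\log\log V_n}\big)$ almost surely.

\section{Equidistribution for H\"older functions}

\begin{lemma}\label{equi}
There are $\theta\in(0,1)$ and $\kappa>0$, depending only on $\rho$ and
$\gamma$, such that for all $\phi\in\Hol$ and all $(B,\beta)$-Diophantine $x$,
\begin{align}
\nu\big(|P^n\phi-\nu(\phi)|\big)&\ll\theta^n\|\phi\| &&(n\ge0),\label{E1}\\
|P^n\phi(x)-\nu(\phi)|&\ll n^{-\kappa/\beta}\|\phi\| &&(n\ge1).\label{E2}
\end{align}
\end{lemma}

\begin{proof}
It suffices to treat large $n$. For $1\le Q<e^n$, let $W(n,Q)$ be the set of
points at distance at most $e^{-\lambda n}$ from some $p/q$ with $q\le Q$. Let
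$y\notin W(n,Q)$ and $\mu=\rho^{*n}*\delta_y$. Theorem~\ref{BFLM} with
$t=2|\xi|Q^{-1/C_0}$ gives $|\widehat\mu(\xi)|\le4|\xi|Q^{-1/C_0}$ for all
$\xi\ne0$.

Fix a smooth probability density $\chi$ supported in the unit ball of $\R^d$.
For $0<s\le1$ put $\phi_s=\int\phi(\,\cdot-sz)\chi(z)\,dz$. Then
$\nu(\phi_s)=\nu(\phi)$, $\|\phi-\phi_s\|_\infty\le s^\gamma\|\phi\|$, and
$|\widehat{\phi_s}(\xi)|=|\widehat\phi(\xi)\widehat\chi(s\xi)|
\ll(s|\xi|)^{-d-2}\|\phi\|$. Integrating the Fourier series of $\phi_s$
against $\mu$, and using $\sum_{\xi\neq0}|\xi|^{-d-1}<\infty$, we get
\[
|\mu(\phi)-\nu(\phi)|\ll\big(s^\gamma+s^{-d-2}Q^{-1/C_0}\big)\|\phi\|.
\]
Choose $s^{d+3}=Q^{-1/C_0}$ and put $\kappa=\gamma/(C_0(d+3))$. This yields
\begin{equation}\label{good}
|P^n\phi(y)-\nu(\phi)|\ll Q^{-\kappa}\|\phi\|
\qquad\text{for all }y\notin W(n,Q).
\end{equation}

For \eqref{E1}, take $Q=e^{\min(1,\lambda)n/2}$. Then
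$\nu(W(n,Q))\ll Q^{d+1}e^{-d\lambda n}\le e^{-\lambda n/2}$. Use the trivial
bound $2\|\phi\|$ on $W(n,Q)$ and \eqref{good} on its complement.

For \eqref{E2}, take $Q=(\lambda n/(2B))^{1/\beta}$. By \eqref{dioph},
$\dist(x,p/q)\ge ce^{-\lambda n/2}$ whenever $q\le Q$. So for large $n$ we
have $1\le Q<e^n$ and $x\notin W(n,Q)$, and \eqref{good} applies.
\end{proof}

\section{A truncated martingale decomposition}

Let $I_j=\{k\in\Z:2^j\le k<2^{j+1}\}$ for $j\ge0$. For $k\ge1$, let $j(k)$ be
the index with $k\in I_{j(k)}$. Let $\F_k$ be the $\sigma$-field generated by
$X_0,\dots,X_{k+1}$.

\begin{lemma}\label{decomp}
Fix integers $\ell\ge1$ and $r\ge0$. Let $\phi_0,\phi_1,\ldots\in\Hol$ satisfy
$\|\phi_j\|_\infty\ll(j+1)^r$ and
\begin{equation}\label{hyp}
\E_x|P^{\ell j}\phi_j(X_k)|\ll8^{-j}\qquad(k\in I_j).
\end{equation}
Put $u_j=\sum_{0\le i<\ell j}P^i\phi_j$, and $D_k=u_j(X_{k+1})-Pu_j(X_k)$ for
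$k\in I_j$. Then the $D_k$ are martingale differences for $(\F_k)$ with
$|D_k|\ll\log^{r+1}(k+1)$, and $\PP_x$-almost surely
\[
R_n:=\sum_{k=1}^n\phi_{j(k)}(X_k)-\sum_{k=1}^nD_k=O(\log^{r+2}n)
\qquad(n\to\infty).
\]
In particular, $\frac1n\sum_{k=1}^n\phi_{j(k)}(X_k)\to0$ almost surely.
\end{lemma}

\begin{proof}
The claims about $D_k$ follow from the Markov property and the bound
$\|u_j\|_\infty\ll(j+1)^{r+1}$. Since $\phi_j=u_j-Pu_j+P^{\ell j}\phi_j$, for
$k\in I_j$ we have
\[
\phi_j(X_k)-D_k=u_j(X_k)-u_j(X_{k+1})+P^{\ell j}\phi_j(X_k).
\]
Sum over $k$. The terms in $u_j$ telescope on each block, and $u_0=0$, so
\begin{equation}\label{rem}
R_n=\sum_{j=1}^{j(n)}(u_j-u_{j-1})(X_{2^j})-u_{j(n)}(X_{n+1})
+\sum_{k=1}^nP^{\ell j(k)}\phi_{j(k)}(X_k).
\end{equation}
The first two terms are $O(\log^{r+2}n)$. By \eqref{hyp},
\[
\E_x\sum_{k\ge1}\big|P^{\ell j(k)}\phi_{j(k)}(X_k)\big|
\ll\sum_{j\ge0}2^j8^{-j}<\infty,
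\]
so the third term is almost surely bounded in $n$. The last assertion of the
lemma now follows from Theorem~\ref{mart}(a).
\end{proof}

\section{Proof of Theorem \ref{main}}

Choose successively positive integers $a$, $b$ and $A$ such that
\begin{equation}\label{param}
\theta^a\le\tfrac18,\qquad K^{2a}\theta^b\le\tfrac18,\qquad
K^{2a+b}\,2^{-A}\le\tfrac18,
\end{equation}
and put $\beta_0=\kappa/A$. These numbers depend only on $\rho$ and $\gamma$.
Let $x$ and $f$ be as in the theorem, and assume without loss of generality
that $\nu(f)=0$.

Since $\kappa/\beta>A$, estimate \eqref{E2} gives
\begin{equation}\label{transfer}
|\E_x\psi(X_k)-\nu(\psi)|\ll2^{-Aj}\|\psi\|\qquad(\psi\in\Hol,\ k\ge2^j).
\end{equation}
Take $\psi=|P^m\phi|$, where $\phi\in\Hol$ and $\nu(\phi)=0$. By \eqref{norms}
and \eqref{E1}, we obtain the key estimate
\begin{equation}\label{key}
\E_x|P^m\phi(X_k)|\ll\big(\theta^m+K^m2^{-Aj}\big)\|\phi\|
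\qquad(m\ge0,\ k\ge2^j).
\end{equation}

\subsection*{Step 1: the Poisson series}
By \eqref{E1}, $\|P^if\|_2^2\le\|f\|_\infty\,\nu(|P^if|)\ll\theta^i$. Hence
$g=\sum_{i\ge0}P^if$ converges in $L^2(\nu)$, and $f=g-Pg$. If $w$ is the
difference of two solutions, then $w=P^nw\to\nu(w)$ in $L^1(\nu)$, by
\eqref{E1} and the density of $\Hol$. So $w$ is constant, and $\sigma^2$ does
not depend on the solution.

As $K\ge2$ and $\theta^a\le1/8$, the truncations $g_j=\sum_{0\le i<aj}P^if$
satisfy
\begin{equation}\label{gj}
\|g_j\|_\infty\ll j,\qquad\|g_j\|\ll K^{aj},\qquad\|g-g_j\|_2\ll8^{-j/2}.
\end{equation}

\subsection*{Step 2: the martingale}
By \eqref{key} and \eqref{param}, hypothesis \eqref{hyp} holds for $\phi_j=f$
and $\ell=a$. Lemma~\ref{decomp}, with $r=0$ and $u_j=g_j$, gives
\begin{equation}\label{approx}
S_{n+1}=f(x)+M_n+R_n,\qquad R_n=O(\log^2n)\ \text{almost surely}.
\end{equation}
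Here $M_n=\sum_{k=1}^nD_k$, with $D_k=g_j(X_{k+1})-Pg_j(X_k)$ for $k\in I_j$,
and $|D_k|\ll\log(k+1)$. From now on $D_k$, $M_n$ and $R_n$ denote these
particular variables.

\subsection*{Step 3: its variance}
For $k\in I_j$, the Markov property gives
\[
\E_x[D_k^2\mid\F_{k-1}]=v_j(X_k),\qquad\text{where }v_j=P(g_j^2)-(Pg_j)^2.
\]
By \eqref{norms}, \eqref{gj} and the invariance of $\nu$,
\begin{equation}\label{vj}
\|v_j\|_\infty\ll j^2,\qquad\|v_j\|\ll K^{2aj},\qquad
\nu(v_j)=\|g_j\|_2^2-\|Pg_j\|_2^2=\sigma^2+O(8^{-j/2}).
\end{equation}
Apply Lemma~\ref{decomp} again, now with $\phi_j=v_j-\nu(v_j)$, $\ell=b$ and
$r=2$. Hypothesis \eqref{hyp} holds because, by \eqref{key} and \eqref{param},
\[
\E_x|P^{bj}\phi_j(X_k)|\ll\big(\theta^{bj}+K^{bj}2^{-Aj}\big)K^{2aj}\ll8^{-j}
\qquad(k\in I_j).
\]
The last assertion of the lemma, together with $\nu(v_j)\to\sigma^2$, gives
\[
\frac{V_n}n=\frac1n\sum_{k=1}^nv_{j(k)}(X_k)\longrightarrow\sigma^2
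\qquad\text{almost surely}.
\]
Thus Theorem~\ref{mart}(b) applies to $M_n$, and so does
Theorem~\ref{mart}(c) when $\sigma^2>0$. By \eqref{approx}, this proves (i)
and (ii).

\subsection*{Step 4: zero variance}
Suppose $\sigma^2=0$. By \eqref{transfer}, \eqref{vj} and \eqref{param}, for
$k\in I_j$ we have
\[
\E_xD_k^2=\E_xv_j(X_k)=\nu(v_j)+O(8^{-j})\ll8^{-j/2}.
\]
Martingale differences are orthogonal, so
$\E_xM_n^2\ll\sum_{j\ge0}2^j8^{-j/2}<\infty$, uniformly in $n$.

To bound $R_n$, apply \eqref{transfer} to $\psi^2$. With \eqref{norms} and
\eqref{param}, this shows that
\[
\|\psi(X_k)\|_{L^2(\PP_x)}\le\|\psi\|_2+O(8^{-j/2})
\qquad\text{if }\|\psi\|\ll K^{aj}\text{ and }k\ge2^j.
\]
This covers every term of \eqref{rem}, where $\psi$ is $g_j-g_{j-1}$, $g_j$ or
$P^{aj}f$. By Step~1, the norms of these functions in $L^2(\nu)$ are
$O(8^{-j/2})$, $O(1)$ and $O(8^{-j/2})$ respectively. Hence, uniformly in $n$,
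\[
\|R_n\|_{L^2(\PP_x)}\ll\sum_{j\ge1}8^{-j/2}+1+\sum_{j\ge0}2^j8^{-j/2}<\infty.
\]
Since $S_{n+1}=f(x)+M_n+R_n$, this proves (iii). \qed

\begin{remark}
Strong irreducibility and proximality were used only through
Theorem~\ref{BFLM}. He and de Saxc\'e \cite[Theorem 1.2]{HS} proved the
conclusion of Theorem~\ref{BFLM} without proximality, when $\rho$ has an
exponential moment and its support generates a semigroup that acts irreducibly
on $\R^d$ and has Zariski connected Zariski closure. Theorem~\ref{main}
therefore holds for these measures too, with the same proof.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BLW} I. Berkes, W. Liu and W. B. Wu,
\emph{Koml\'os--Major--Tusn\'ady approximation under dependence},
Ann. Probab. 42 (2014), 794--817.

\bibitem{BG} M. Bj\"orklund and A. Gorodnik,
\emph{Central limit theorems for Diophantine approximants},
Math. Ann. 374 (2019), 1371--1437.

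\bibitem{BFLM} J. Bourgain, A. Furman, E. Lindenstrauss and S. Mozes,
\emph{Stationary measures and equidistribution for orbits of nonabelian
semigroups on the torus}, J. Amer. Math. Soc. 24 (2011), 231--280.

\bibitem{B16} J.-B. Boyer,
\emph{Central limit theorem and law of the iterated logarithm for the linear
random walk on the torus}, arXiv:1602.03849 (2016).

\bibitem{B19} J.-B. Boyer,
\emph{Almost sure functional central limit theorem for the linear random walk
on the torus}, Probab. Theory Related Fields 173 (2019), 651--696.

\bibitem{Br} B. M. Brown, \emph{Martingale central limit theorems},
Ann. Math. Statist. 42 (1971), 59--66.

\bibitem{DL} Y. Derriennic and M. Lin,
\emph{The central limit theorem for Markov chains started at a point},
Probab. Theory Related Fields 125 (2003), 73--76.

\bibitem{Do} D. Dolgopyat,
\emph{Limit theorems for partially hyperbolic systems},
Trans. Amer. Math. Soc. 356 (2004), 1637--1689.

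\bibitem{FS} A. Furman and Y. Shalom,
\emph{Sharp ergodic theorems for group actions and strong ergodicity},
Ergodic Theory Dynam. Systems 19 (1999), 1037--1061.

\bibitem{Go} M. I. Gordin,
\emph{The central limit theorem for stationary processes},
Dokl. Akad. Nauk SSSR 188 (1969), 739--741.

\bibitem{GL} M. I. Gordin and B. A. Lif\v sic,
\emph{Central limit theorem for stationary Markov processes},
Dokl. Akad. Nauk SSSR 239 (1978), 766--767.

\bibitem{Gu} Y. Guivarc'h,
\emph{Limit theorems for random walks and products of random matrices},
in: Probability Measures on Groups: Recent Directions and Trends,
Tata Inst. Fund. Res., Mumbai, 2006, 255--330.

\bibitem{HH} P. Hall and C. C. Heyde,
\emph{Martingale Limit Theory and Its Application}, Academic Press, 1980.

\bibitem{HS} W. He and N. de Saxc\'e,
\emph{Linear random walks on the torus},
Duke Math. J. 171 (2022), 1061--1133; arXiv:1910.13421.

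\bibitem{MW} M. Maxwell and M. Woodroofe,
\emph{Central limit theorems for additive functionals of Markov chains},
Ann. Probab. 28 (2000), 713--724.

\bibitem{St} W. F. Stout,
\emph{A martingale analogue of Kolmogorov's law of the iterated logarithm},
Z. Wahrsch. Verw. Gebiete 15 (1970), 279--290.

\end{thebibliography}

\end{document}
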